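\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\word}{\operatorname{wd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[James reduced products at a degenerate basepoint]{James reduced products and loop spaces\\ at a degenerate basepoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
James's theorem identifies the reduced product $J(X)$ of a path-connected, well-pointed space with $\Omega\Sigma X$ up to weak equivalence. We determine what remains true when the basepoint is arbitrary. For every path-connected Hausdorff space $X$, the natural maps $\pi_k(J(X))\to\pi_{k+1}(\Sigma X)$ are injective. They are all bijective if and only if $X$ is sequentially $0$-connected at its basepoint, as every Peano continuum is. We also show that the pair $(J(X),J_n(X))$ is always $n$-connected, prove a Freudenthal suspension theorem for degenerate basepoints, and identify $\pi_1(J(X))$ with the transfinite abelianization of $\pi_1(X)$. Together with an example in which $\pi_1(J(X))$ and $\pi_2(\Sigma X)$ are not isomorphic, this settles a problem of Brazas and Gillespie.
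\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of James \cite{James} says that the free monoid $J(X)$ on a connected CW-complex $(X,e)$ is a model for the loop space $\Omega\Sigma X$ of the reduced suspension. The theorem extends to path-connected spaces that are well-pointed, meaning that $\{e\}\to X$ is a cofibration. This hypothesis excludes spaces such as the Hawaiian earring based at its wild point, and for these the two sides look very different. A compact family in $J(X)$ consists of words of bounded length, while a single loop in $\Sigma X$ can spell an infinite word.

Brazas and Gillespie \cite{BG} studied fundamental groups in this setting; see also \cite{BGa,BGb}. They proved that topological monoids, and more generally pre-$\Delta$-monoids such as $J(X)$, are \textit{transfinitely $\pi_1$-commutative} at the identity: permuting the factors of an infinite concatenation of loops does not change its homotopy class \cite[Theorem 4.10]{BG}. They also proved that the inclusion $\sigma:X\to J(X)$ is surjective on $\pi_1$ for every path-connected Hausdorff space \cite[Theorem 5.16]{BG}. Thus $\pi_1(J(X),e)$ is a quotient of the \textit{transfinite abelianization} $\pi_1(X,e)/C_\tau$, in which all such permutations are made trivial. They asked whether the three groups
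\[\pi_1(X,e)/C_\tau,\qquad \pi_1(J(X),e),\qquad \pi_2(\Sigma X)\]
are always naturally isomorphic \cite[Problem 5.43]{BG}. One dimension lower, the group $\pi_1(\Sigma X)$ has been analyzed by Corson and Hojka \cite{CH} and by Brazas and Gillespie \cite{BGs}. The latter paper shows that $\Sigma X$ is simply connected exactly when $X$ is \textit{sequentially $0$-connected} at $e$, that is, when every sequence converging to $e$ can be joined to $e$ by paths that shrink to $e$.

In this paper, we compare $J(X)$ with $\Omega\Sigma X$ in all dimensions. Let $X$ be any path-connected Hausdorff space. Our main result is that the natural maps
\[\lambda_{\#}:\pi_k(J(X))\to\pi_{k+1}(\Sigma X),\qquad k\geq 0,\]
are all bijective if and only if $X$ is sequentially $0$-connected at $e$ (Theorem \ref{main}). So $\pi_1(\Sigma X)$ is the only obstruction to James's theorem, which therefore holds for every Peano continuum at every basepoint. With no local hypothesis at all, $\lambda_{\#}$ is injective, and $\pi_k(J(X))$ is the direct limit of the groups $\pi_{k+1}(\Sigma P)$ over the Peano continua $e\in P\subseteq X$ (Theorem \ref{general}).

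We also strengthen both of the theorems quoted from \cite{BG}. The surjectivity theorem is the case $n=1$ of the statement that $(J(X),J_n(X))$ is $n$-connected for all $n$, where $J_n(X)$ is the space of words of length at most $n$ (Theorem \ref{filtration}). A version for more highly connected spaces gives the Freudenthal suspension theorem at a degenerate basepoint (Corollary \ref{freudenthal}). The commutativity theorem turns out to account for every relation that monoids impose on $\pi_1$: the kernel of $\sigma_{\#}$ is exactly $C_\tau$ (Theorem \ref{kernel}). Hence the first two groups above are always isomorphic, they always embed in the third, and all three agree for sequentially $0$-connected spaces. In general the third group is different, even for contractible compact metric spaces (Example \ref{cone}).

The proofs pass through a space of \textit{straight loops}, which spell possibly infinite words without inverse letters. It is an infinitary version of the configuration models of May \cite{May} and Segal \cite{Segal}. We straighten a family of loops by applying the classical theorem infinitely many times, to smaller and smaller well-pointed spaces. We then bound the length of the words, using the Cantor function to arrange that each surviving letter of a $k$-parameter family uses up one of the $k$ parameters. The practice of covering the complement of the preimage of the basepoint by cubes, and deforming infinitely many pieces at once by means of sequential connectedness, is taken from Brazas \cite{Bra}, who builds on Eda and Kawamura \cite{EK}. The use of shrinking families of Peano continua follows \cite{BGs}.

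Section \ref{secprelim} fixes notation and collects some point-set topology. Section \ref{secstraight} introduces straight loops and defines $\lambda_{\#}$. In Section \ref{secshort}, we shorten words and obtain the connectivity of the filtration of $J(X)$. Section \ref{secloops} contains the straightening argument and the main theorems. In Section \ref{secpione}, we compute $\pi_1(J(X))$ and give examples.

\section{Preliminaries and Notation}\label{secprelim}

Throughout, $X$ is a Hausdorff space with basepoint $e$, and $I=[0,1]$. We write $\alpha\cdot\beta$ for the concatenation of paths and $\alpha^-$ for the reverse of $\alpha$. A \textit{box} in $I^k$ is a product of nondegenerate closed intervals, and its interior is taken relative to $I^k$. A \textit{Peano continuum} is a connected, locally connected, compact metrizable space. A Hausdorff continuous image of a compact metrizable space is compact metrizable, and that of a Peano continuum is a Peano continuum.

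A countable family of subsets of $X$, or of maps into $X$, is \textit{null} if every neighborhood of $e$ contains all but finitely many of the sets, or of the images. Finite families are null.

A map $y:L\to X$ on a locally compact Hausdorff space \textit{vanishes at infinity} if $y^{-1}(X\setminus U)$ is compact for every open neighborhood $U$ of $e$. Equivalently, $y$ extends to the one-point compactification $L^+$ by $y(\infty)=e$. If $L$ is open in a Hausdorff space, such a map extends continuously by the constant $e$. If $y$ vanishes at infinity and $\{B_j\}$ is a countable, locally finite family of compact subsets of $L$, then $\{y(B_j)\}$ is null. The converse holds when the $B_j$ cover $L$.

\begin{definition}[\cite{Bra}]
The space $X$ is \textit{sequentially $n$-connected at $e$} if, for $0\leq d\leq n$, every null sequence of based maps $S^d\to X$ admits a null sequence of based null-homotopies.
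\end{definition}

A sequentially $0$-connected space is path connected. A path-connected space that is first countable and locally path connected at $e$ is sequentially $0$-connected at $e$. In particular, Peano continua have this property at every point.

If $\{T_j\}$ is a null family of compact metrizable subsets of $X$, then $Y=\{e\}\cup\bigcup_jT_j$ is compact metrizable, being an image of $(\coprod_jT_j)^+$. If the $T_j$ are Peano continua, then $Y\setminus\{e\}$ is locally connected, since it is a locally finite union of closed, locally connected subsets. The following standard fact applies to such spaces.

\begin{lemma}\label{peano}
Let $Y$ be compact metrizable, let $e\in Y$, and suppose $Y\setminus\{e\}$ is locally connected. Then the component $P$ of $e$ is a Peano continuum and a retract of $Y$.
\end{lemma}

\begin{proof}
The set $P\setminus\{e\}$ is open in $Y$. Hence it is locally connected, and sending $Y\setminus P$ to $e$ defines a retraction. Let $U\neq P$ be an open neighborhood of $e$ in $P$, and let $C\subseteq U$ be a closed neighborhood of $e$. The boundary of $C$ in $P$ is a compact subset of $U\setminus\{e\}$, so finitely many components of $U$ cover it. By the boundary bumping theorem \cite[Chapter V]{Nadler}, every component of $C$ meets this boundary. Thus the same components of $U$ cover $C$. They are closed in $U$, so the one containing $e$ is a neighborhood of $e$. It follows that components of open subsets of $P$ are open.
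\end{proof}

The \textit{James reduced product} $J(X)$ is the set of finite words in the letters $X\setminus\{e\}$, with empty word $e$. The set $J_n(X)$ of words of length at most $n$ has the quotient topology from the map $q_n:X^n\to J_n(X)$ that deletes the entries equal to $e$, and $J(X)=\varinjlim_nJ_n(X)$. We use the following facts from \cite[Section 5.1]{BG}. Each $J_n(X)$ is a Hausdorff subspace of $J(X)$, and every map from a compact metric space to $J(X)$ has image in some $J_n(X)$. The words of length exactly $r$ form a copy of $(X\setminus\{e\})^r$. A basic neighborhood of $x_1\cdots x_r$ in $J_n(X)$ is determined by neighborhoods $U_i\subseteq X\setminus\{e\}$ of $x_i$ and $V$ of $e$. It consists of the words having a subsequence of $r$ letters in $U_1,\dots,U_r$, respectively, and all other letters in $V$. Note that $J_n(Y)$ is a subspace of $J_n(X)$ whenever $Y\ni e$ is compact.

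\begin{lemma}\label{metric}
Every map $g:K\to J(X)$ on a compact metric space has image in $J_n(Y)$ for some $n$ and some compact metrizable $e\in Y\subseteq X$.
\end{lemma}

\begin{proof}
The image $g(K)$ is a compact metrizable subset of some $J_n(X)$. The map $q_n$ has finite fibers. It is also closed: the saturation of a closed set $C$ is a finite union of sets obtained by intersecting $C$ with a subspace $\{x_i=e\text{ for }i\in S\}$ and permuting coordinates. Hence $q_n^{-1}(g(K))$ is compact, and so is the set $Y$ consisting of $e$ and all letters of words in $g(K)$. Treating the words of each length separately shows that $Y$ is a finite union of continuous images of separable metric spaces. Thus $Y$ has a countable network, and so it is metrizable \cite[Theorem 3.1.19]{Eng}.
\end{proof}

The reduced suspension $\Sigma X$ is the quotient of $X\times I$ that collapses $(X\times\partial I)\cup(\{e\}\times I)$ to a basepoint $e_0$. We write $x\wedge s$ for the image of $(x,s)$. The space $\Sigma X$ is Hausdorff, so $\Sigma Y$ is a subspace of it for compact $Y\ni e$. By the tube lemma, every neighborhood of $e_0$ contains $U\wedge I$ for some neighborhood $U$ of $e$. For $0<r\leq 1$, define $\kappa_r:I\to I$ by
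\[\kappa_r(s)=\min\left\{1,\max\left\{0,\tfrac12+\tfrac1r\left(s-\tfrac12\right)\right\}\right\}.\]
The maps $x\wedge s\mapsto x\wedge\kappa_r(s)$, as $r$ decreases from $1$ to $1/2$, form a based deformation of $\Sigma X$, which we call the \textit{squeeze}.

Let $f:K\to\Sigma X$ be a map on a compact metric space. On the open set $W=f^{-1}(\Sigma X\setminus\{e_0\})$, we have $f=\xi\wedge h$ for unique maps $\xi:W\to X\setminus\{e\}$ and $h:W\to(0,1)$. We call $(W,\xi,h)$ the \textit{coordinates} of $f$.

\begin{lemma}\label{coordinates}
For $0<\epsilon\leq 1/2$, the restriction of $\xi$ to $h^{-1}([\epsilon,1-\epsilon])$ vanishes at infinity. If $H:W\times I\to I$ is a map equal to $0$ where $h\leq 1/4$ and to $1$ where $h\geq 3/4$, then $\xi\wedge H$ extends by $e_0$ to a homotopy $K\times I\to\Sigma X$.
\end{lemma}

\begin{proof}
For an open neighborhood $U$ of $e$, the set $(X\setminus U)\wedge[\epsilon,1-\epsilon]$ is closed in $\Sigma X$, so its preimage $C_\epsilon\subseteq W$ is compact. This proves the first statement. Outside $C_{1/4}\times I$, the map $\xi\wedge H$ takes values in $U\wedge I$. Hence it vanishes at infinity.
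\end{proof}

\section{Straight loops in reduced suspensions}\label{secstraight}

\subsection{Letter systems}

\begin{definition}
A loop $\gamma$ in $\Sigma X$, based at $e_0$ and defined on a compact interval, is \textit{straight} if on each component $(a,b)$ of $\gamma^{-1}(\Sigma X\setminus\{e_0\})$ it has the form $\gamma(s)=x\wedge\frac{s-a}{b-a}$ for some $x\in X$. These points $x$, one for each component, are the \textit{letters} of $\gamma$. Let $D(X)\subseteq\Omega\Sigma X$ be the subspace of straight loops on $I$, and let $D_n(X)$ consist of those with at most $n$ letters. For $\gamma\in D_n(X)$, let $\word(\gamma)\in J_n(X)$ be the word formed by its letters in order.
\end{definition}

\begin{definition}
A \textit{letter system} $(L,p,a,b,y)$ over a compact metric space $K$ consists of
\begin{enumerate}
\item a locally compact, second countable Hausdorff space $L$ and a local homeomorphism $p:L\to K$, not necessarily onto;
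\item maps $a,b:L\to I$ with $a<b$, such that the intervals $(a(z),b(z))$, $z\in p^{-1}(t)$, are pairwise disjoint for each $t\in K$;
\item a \textit{label} map $y:L\to X$ that vanishes at infinity.
\end{enumerate}
Its \textit{realization} sends $t\in K$ to the loop equal to $y(z)\wedge\frac{s-a(z)}{b(z)-a(z)}$ for $s\in(a(z),b(z))$, $z\in p^{-1}(t)$, and to $e_0$ elsewhere.
\end{definition}

\begin{lemma}\label{systems}
The realization of a letter system is a continuous map $K\to D(X)$. Conversely, every map $f:K\to D(X)$ is the realization of a letter system in which no label equals $e$.
\end{lemma}

\begin{proof}
The map $(z,s)\mapsto(p(z),(1-s)a(z)+sb(z))$ is an injective local homeomorphism, and so it identifies $L\times(0,1)$ with an open subset of $K\times I$. On this subset, the adjoint of the realization is $(z,s)\mapsto y(z)\wedge s$. This vanishes at infinity, since it extends by $e_0$ to the compact space $L^+\times I$. The first statement follows.

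Conversely, let $(W,\xi,h)$ be the coordinates of the adjoint $K\times I\to\Sigma X$ of $f$. Set $L=h^{-1}(1/2)$, let $p$ be the projection, and set $y=\xi|_L$. Then $y$ vanishes at infinity by Lemma \ref{coordinates}. The points of $L$ are the midpoints of the intervals occupied by letters; let $a,b$ be the endpoints of these intervals. Each point of $L$ has a neighborhood $O\times[s_0,s_1]\subseteq W$, with $O$ open, such that $h(t,s_0)<1/2<h(t,s_1)$ for $t\in O$. On $[s_0,s_1]$, the function $h(t,\cdot)$ is affine, with coefficients continuous in $t$. Hence $L$ meets this neighborhood in the graph of a continuous function on $O$, and $a,b$ are continuous there.
\end{proof}

We call the system just constructed \textit{the letter system of $f$}. Its fiber over $t$ has one point for each letter of $f(t)$. Letter systems pull back along maps $K'\to K$ of compact metric spaces, because $K'\times_KL\to L$ is proper. A homotopy of labels $L\times I\to X$ that vanishes at infinity defines a letter system over $K\times I$, and hence a homotopy of realizations.

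\subsection{The James map}

A \textit{weight} on $X$ is a map $w:X\to I$ with $w^{-1}(0)=\{e\}$. Every metrizable space has one. Given a weight, let $\lambda_w(x_1\cdots x_n)$ be the straight loop whose letters are $x_1,\dots,x_n$, with $x_i$ occupying $(s_{i-1},s_i)$, where
\[s_i=\frac{w(x_1)+\dots+w(x_i)}{1+w(x_1)+\dots+w(x_n)}.\]
Inserting entries equal to $e$ does not affect this formula. The resulting function $X^n\times I\to\Sigma X$ is continuous on each closed set $\{s_{i-1}\leq s\leq s_i\}$; at points where $w(x_i)=0$ this follows from the tube lemma. Thus $\lambda_w:J(X)\to\Omega\Sigma X$ is continuous, and $\word\circ\lambda_w=\mathrm{id}$. Up to rescaling of loops, $\lambda_w$ is the usual homomorphism from $J(X)$ to the Moore loop space.

If $\phi:X\to X'$ is a based map and $w'$ is a weight on $X'$, then the letters $\phi(x_i)$ with weights $(1-u)w(x_i)+uw'(\phi(x_i))$, $u\in I$, give a based homotopy $\Omega\Sigma\phi\circ\lambda_w\simeq\lambda_{w'}\circ J(\phi)$. In particular, the based homotopy class of $\lambda_w$ does not depend on $w$.

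A general Hausdorff space need not have a weight. However, Lemma \ref{metric} shows that $\pi_k(J(X))=\varinjlim_Y\pi_k(J(Y))$, where $Y$ ranges over the compact metrizable subsets containing $e$. The maps $\lambda_w$ for these subsets therefore induce natural maps
\[\lambda_{\#}:\pi_k(J(X))\to\pi_k(\Omega\Sigma X)=\pi_{k+1}(\Sigma X),\]
which are homomorphisms for $k\geq1$ and are induced by $\lambda_w$ whenever $X$ has a weight $w$. Stretching the interval occupied by a single letter to all of $I$ shows that $\lambda_{\#}\circ\sigma_{\#}$ is the suspension homomorphism $E:\pi_k(X)\to\pi_{k+1}(\Sigma X)$.

\begin{lemma}\label{reading}
Let $f:K\to D_n(X)$ be a map on a compact metric space. Then $\word\circ f:K\to J_n(X)$ is continuous. If $X$ has a weight $w$, then $f\simeq\lambda_w\circ\word\circ f$ in $D_n(X)$, by a homotopy that is stationary wherever $f(t)$ is the constant loop.
\end{lemma}

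\begin{proof}
Let $(L,p,a,b,y)$ be the letter system of $f$, and list the fiber over $t_0\in K$ in order as $z_1,\dots,z_r$. Let $U_i$ and $V$ be open neighborhoods of $y(z_i)$ and $e$. Choose disjoint open sets $O_i\ni z_i$ that $p$ maps homeomorphically onto one neighborhood $O$ of $t_0$. Take them so small that $y(O_i)\subseteq U_i$ and that their order is the same in every fiber. The set $C=y^{-1}(X\setminus V)\setminus\bigcup_iO_i$ is compact, and $t_0\notin p(C)$. For $t\in O\setminus p(C)$, the loop $f(t)$ has one letter from each $O_i$, and its other letters lie in $V$. Thus $\word\circ f$ is continuous.

Let $(a'(z),b'(z))$ be the interval that $\lambda_w\circ\word\circ f$ assigns to the letter $z$. The other letters just mentioned have total weight at most $n\sup_Vw$, which is as small as we wish. Hence $a'$ and $b'$ are continuous on $L$. The two families of intervals are in the same order in each fiber, so linear interpolation from $(a,b)$ to $(a',b')$ defines a letter system over $K\times I$. Its realization is the required homotopy.
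\end{proof}

We use the following case of the classical theorem; see \cite{James}, \cite[Chapter VII.2]{Whi}, and \cite[Theorem 6.1]{May}.

\begin{theorem}[James]\label{classical}
If $A$ is a path-connected, well-pointed, compact metrizable space, then $\lambda_w:J(A)\to\Omega\Sigma A$ is a weak homotopy equivalence.
\end{theorem}

\begin{corollary}\label{filling}
Let $A$ be as in Theorem \ref{classical} and let $d\geq0$. Every map $(I^d\times\{0\})\cup(\partial I^d\times I)\to\Omega\Sigma A$ that sends $\partial I^d\times\{1\}$ into some $D_n(A)$ extends to a map on $I^d\times I$ that sends $I^d\times\{1\}$ into some $D_N(A)$.
\end{corollary}

\begin{proof}
The given domain is a $d$-disk with boundary $\partial I^d\times\{1\}$. By Lemma \ref{reading} and the homotopy extension property, we may deform the map, keeping the boundary in $D_n(A)$, until its boundary values factor through $\lambda_w$. By Theorem \ref{classical}, it is then homotopic rel.\ boundary to $\lambda_w\circ g$, where $g$ maps the disk into $J_N(A)$ for some $N\geq n$. A map of a disk that can be deformed into $D_N(A)$ with its boundary staying in $D_N(A)$ can be so deformed rel.\ boundary. Such a deformation gives the extension.
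\end{proof}

\section{The word-length filtration}\label{secshort}

\subsection{Shortening infinite words}

We first record how sequential connectedness will be used.

\begin{lemma}\label{skeleton}
Let $m\geq 1$ and let $X$ be sequentially $(m-1)$-connected at $e$. Let $L$ be a countable, locally finite simplicial complex and let $y:L\to X$ vanish at infinity. Then there is a homotopy $L\times I\to X$, vanishing at infinity, from $y$ to a map that sends the $(m-1)$-skeleton to $e$.
\end{lemma}

\begin{proof}
Suppose that $0\leq d<m$ and that $y$ sends the $(d-1)$-skeleton to $e$. The restrictions of $y$ to the $d$-simplices form a null family, so they contract to $e$ rel.\ boundary by a null family of homotopies. Extend these over the higher simplices $\Delta$, in order of dimension, using retractions $\Delta\times I\to(\Delta\times\{0\})\cup(\partial\Delta\times I)$. The image of $\Delta\times I$ then lies in the union of $y(\Delta)$ and the images of the homotopies chosen on the $d$-faces of $\Delta$. These unions form a null family by local finiteness, so the homotopy vanishes at infinity. Apply this for $d=0,\dots,m-1$.
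\end{proof}

\begin{lemma}[Shortening]\label{shortening}
Let $m\geq 1$ and let $X$ be sequentially $(m-1)$-connected at $e$. Every map $f:I^k\to D(X)$ is homotopic in $D(X)$ to a map into $D_{\lfloor k/m\rfloor}(X)$. The homotopy may be chosen so that any face of $I^k$, including $I^k$ itself, that $f$ maps into some $D_n(X)$ stays in that $D_n(X)$.
\end{lemma}

\begin{proof}
Let $(L,p,a,b,y)$ be the letter system of $f$. The local homeomorphism $p$ makes $L$ a second countable piecewise linear manifold with boundary. Fix a locally finite triangulation of $L$ \cite[Chapter III]{Hud}. By Lemma \ref{skeleton}, after a homotopy of labels we may assume that $y$ sends the $(m-1)$-skeleton to $e$. If $k=0$, we are done.

Call $B\subseteq L$ a \textit{lifted box} if $p$ is injective on an open neighborhood of $B$ and $p(B)$ is a box. Choose a finite or infinite sequence of lifted boxes $B_1,B_2,\dots$ that is locally finite, whose interiors cover $L$, and such that $B_j$ lies in the open star of a vertex $v_j$. Write $p(B_j)=\prod_{i=1}^k[c_{j,i},d_{j,i}]$. Enlarging the boxes slightly, one after another and within the same stars, we arrange that
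\begin{equation}\label{generic}
\text{those $c_{j,i}$ and $d_{j,i}$ that lie in $(0,1)$ are pairwise distinct dyadic rationals.}
\end{equation}
Each vertex occurs as $v_j$ only finitely often, so the family remains locally finite.

Let $\Gamma:I\to I$ be the Cantor function. It is nondecreasing and onto, and the preimage of each dyadic rational in $(0,1)$ is a nondegenerate interval. Set $\Gamma_k=\Gamma\times\dots\times\Gamma:I^k\to I^k$. The linear homotopy from the identity to $\Gamma_k$ preserves every face. It deforms $f$ to the realization of the pulled-back system on
\[L'=\{(t,z)\in I^k\times L\mid\Gamma_k(t)=p(z)\},\]
in which $(t,z)$ has label $y(z)$.

Define a map $\theta_{j,i}:I\to I$ as follows. It is $0$ outside $\Gamma^{-1}([c_{j,i},d_{j,i}])$. It rises linearly from $0$ to $1$ on $\Gamma^{-1}(c_{j,i})$ if $c_{j,i}>0$, and falls linearly from $1$ to $0$ on $\Gamma^{-1}(d_{j,i})$ if $d_{j,i}<1$. Elsewhere it is $1$. Set $\theta_j(t)=\prod_i\theta_{j,i}(t_i)$ and define functions on $L'$ by
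\[u_j(t,z)=\begin{cases}\theta_j(t),&z\in B_j,\\0,&z\notin B_j,\end{cases}\qquad\varphi_j=u_j\prod_{l<j}(1-u_l).\]
If $z$ lies in a neighborhood of $B_j$ on which $p$ is injective and $z\notin B_j$, then $\Gamma_k(t)\notin p(B_j)$, so $\theta_j(t)=0$. Hence $u_j$ is continuous. Since $u_j(t,z)=1$ when $z$ is interior to $B_j$, the $\varphi_j$ form a locally finite partition of unity.

Let $\Delta_z$ be the smallest simplex containing $z$. If $\varphi_j(t,z)\neq0$, then $z$ lies in the open star of $v_j$, so $v_j$ is a vertex of $\Delta_z$. We may therefore define a map $g:L'\to L$ by
\[g(t,z)=\sum_j\varphi_j(t,z)v_j\in\Delta_z.\]
The linear homotopy from $z$ to $g(t,z)$ takes place in $\Delta_z$, so it is a proper map $L'\times I\to L$. Composing it with $y$ gives a homotopy of labels that vanishes at infinity and ends at $y\circ g$.

We count the labels different from $e$ over a fixed $t\in I^k$. Call $B_j$ \textit{active} if $0<\theta_j(t)<1$. In that case, for some $i$, the number $\Gamma(t_i)$ lies in $(0,1)$ and equals $c_{j,i}$ or $d_{j,i}$. By \eqref{generic}, each $i$ accounts for at most one $j$, so at most $k$ boxes are active. Suppose $(t,z)\in L'$ and $z$ lies in exactly $r$ active boxes. Then $\varphi_j(t,z)$ can be nonzero only for these $r$ boxes and for the least $j$ with $u_j(t,z)=1$. Thus $g(t,z)$ lies in the $r$-skeleton, and $y(g(t,z))=e$ unless $r\geq m$. Each box contains at most one point of $p^{-1}(\Gamma_k(t))$. Therefore, at most $k/m$ labels over $t$ differ from $e$.

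Finally, suppose the original map sends a face into $D_n(X)$. Then the fibers of $L$ over that face have at most $n$ points. At every stage, the letters over a point of that face come from one of these fibers, which proves the last statement.
\end{proof}

\subsection{The connectivity of the pair $(J(X),J_n(X))$}

The next lemma will remove the local hypothesis in the case $m=1$.

\begin{lemma}\label{support}
Let $g:I^k\to J(X)$ be a map whose image contains the empty word. Then $e$ and the letters of the words $g(t)$ together form a Peano continuum. Consequently, $\pi_k(J(X))=\varinjlim_P\pi_k(J(P))$ for $k\geq1$, where $P$ ranges over the Peano continua $e\in P\subseteq X$.
\end{lemma}

\begin{proof}
Take $Y$ as in Lemma \ref{metric}, with a weight $w$, and let $(L,p,a,b,y)$ be the letter system of $\lambda_w\circ g$. The set in question is $y(L^+)$. A compact component of the manifold $L$ would have open and closed image in $I^k$, which is impossible since some fiber is empty. Thus $L^+$ is connected, and it is a Peano continuum by Lemma \ref{peano}. Hence so is $y(L^+)$. The Peano continua containing $e$ are closed under finite unions, and the last statement follows by applying the first to based maps and to homotopies.
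\end{proof}

\begin{theorem}\label{filtration}
Let $X$ be path connected and Hausdorff, and let $m,n\geq1$.
\begin{enumerate}
\item The pair $(J(X),J_n(X))$ is $n$-connected.
\item If $X$ is sequentially $(m-1)$-connected at $e$, then $(J(X),J_n(X))$ is $((n+1)m-1)$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Both spaces are path connected, so it suffices to consider maps $g:(I^k,\partial I^k)\to(J(X),J_n(X))$ whose image contains $e$. For (2), let $k<(n+1)m$. By Lemma \ref{metric}, $g$ has image in some $J_N(Y)$, where $Y$ has a weight $w$. Lemma \ref{shortening} deforms $\lambda_w\circ g$ within $D_N(X)$, with the boundary staying in $D_n(X)$, to a map into $D_{\lfloor k/m\rfloor}(X)\subseteq D_n(X)$. By Lemma \ref{reading}, applying $\word$ gives a homotopy of pairs from $g$ to a map into $J_n(X)$. For (1), use Lemma \ref{support} to replace $X$ by a Peano continuum, and apply (2) with $m=1$.
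\end{proof}

These ranges cannot be improved, since $J(S^m)$ has nonzero homology in degree $(n+1)m$ and $J_n(S^m)$ does not.

\section{Loop spaces of reduced suspensions}\label{secloops}

\subsection{Straightening families of loops}

We regard the last coordinate of $I^k\times I$ as vertical. A \textit{prism} is a set $C\times[a,b]$, where $a<b$ and $C\subseteq I^k$ is a product of closed intervals, possibly degenerate. Its \textit{lids} are $C\times\{a\}$ and $C\times\{b\}$.

Let $Q$ be a finite union of prisms. Let $\Lambda$ be a set that contains their lids and meets $Q$ in a finite union of sets $C\times\{c\}$, with $C$ as above. A map $g:Q\to\Sigma A$ sending $Q\cap\Lambda$ to the basepoint is \textit{finitely straight} if, for some $N$, its restriction to each vertical segment in $Q$ with endpoints in $\Lambda$ is a straight loop with at most $N$ letters. It is enough to check this on each prism, since $\Lambda$ cuts any such segment into a bounded number of pieces that lie in single prisms.

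\begin{lemma}\label{finite}
Let $Q$ and $\Lambda$ be as above, and let $Q'\subseteq Q$ be a finite union of prisms with lids in $\Lambda$. Let $A$ be as in Theorem \ref{classical}, and let $g:Q\to\Sigma A$ send $Q\cap\Lambda$ to the basepoint. Then every homotopy rel.\ $Q'\cap\Lambda$ from $g|_{Q'}$ to a finitely straight map extends to a homotopy rel.\ $Q\cap\Lambda$ from $g$ to a finitely straight map.
\end{lemma}

\begin{proof}
Subdivide $I^k$ by a finite grid so that all sets $C$ used to describe $Q$, $Q'$, and $Q\cap\Lambda$ are unions of cells. For a closed cell $R$, let $R^\circ$ be the open cell. A \textit{chamber} is a prism $R\times[a,b]\subseteq Q$ with lids in $\Lambda$ whose open part $R^\circ\times(a,b)$ misses $\Lambda$. There are finitely many chambers, and their open parts partition $Q\setminus\Lambda$. The set $Q'$ is a union of chambers, and the side $\partial R\times[a,b]$ of a chamber is a union of chambers of lower dimension.

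We extend the homotopy over the chambers not contained in $Q'$, in order of dimension. When $R\times[a,b]$ is reached, the homotopy is prescribed only on its side and its lids. Identifying $[a,b]$ with $I$, the data form a map $(R\times\{0\})\cup(\partial R\times I)\to\Omega\Sigma A$ that sends $\partial R\times\{1\}$ into some $D_n(A)$. Corollary \ref{filling} provides the extension.
\end{proof}

\begin{lemma}[Straightening]\label{straightening}
Let $X$ be sequentially $0$-connected at $e$, and let $k,n\geq0$. Every map $f:(I^k,\partial I^k)\to(\Omega\Sigma X,D_n(X))$ is homotopic, as a map of pairs, to a map into $D(X)$.
\end{lemma}

\begin{proof}
View $f$ as a map $I^k\times I\to\Sigma X$ with coordinates $(W,\xi,h)$, so that $W\subseteq I^k\times(0,1)$. Set
\[W_\partial=W\cap(\partial I^k\times I),\qquad M=h^{-1}([1/4,3/4]).\]
The letter system of $f|_{\partial I^k}$ identifies $W_\partial$ with a product $L\times(0,1)$, on which $h$ is the second coordinate.

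\textit{Step 1: A cover by boxes.} Every point of $W$ is interior to arbitrarily small boxes $B\subseteq W$ such that
\begin{enumerate}
\item[(i)] $h(B)$ has diameter less than $1/8$;
\item[(ii)] if $B$ meets $W_\partial$, then $h$ does not take the value $1/2$ on the lids of $B$.
\end{enumerate}
Indeed, (ii) is only an issue at points of $W_\partial$ with $h=1/2$, and there $h$ is strictly increasing in the vertical direction. Choose a countable family of such boxes $B_j=C_j\times[a_j,b_j]$ that covers $W$ and is locally finite in $W$. These conditions survive sufficiently small enlargements of the intervals $[a_j,b_j]$. We may therefore assume that all the numbers $a_j,b_j$ are distinct. The lids are then pairwise disjoint, and their union $\Lambda$ is closed in $W$.

\textit{Step 2: Sending the lids to the basepoint.} By (ii), the closed set $\Lambda\cap W_\partial$ misses $L\times\{1/2\}$. Using distance to this set in a product metric, choose a map $r:L\to(0,1/2]$ such that $|s-1/2|\geq r(z)$ whenever $(z,s)\in\Lambda\cap W_\partial$. We prescribe a function $H$ on a closed subset of $W\times I$ as follows:
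\begin{itemize}
\item $H(\cdot,0)=\kappa_{1/2}\circ h$;
\item $H=0$ where $h\leq1/4$, and $H=1$ where $h\geq3/4$;
\item $H((z,s),u)=\kappa_{(1-u)/2+ur(z)}(s)$ for $(z,s)\in W_\partial$;
\item on a lid, $H(\cdot,1)$ is the constant $0$ if $h<1/2$ on the whole lid, and is the constant $1$ otherwise.
\end{itemize}
The first three rules clearly agree. The last agrees with the second by (i). It agrees with the third by (ii), the connectedness of lids, and the choice of $r$. By the Tietze theorem, $H$ extends to a map $W\times I\to I$.

Apply the squeeze to $f$, followed by the homotopy $\xi\wedge H$ of Lemma \ref{coordinates}. Over $\partial I^k$, this only shrinks the interval occupied by each letter, so it is a homotopy of pairs. It ends at the map equal to $\xi\wedge h'$ on $W$ and to $e_0$ elsewhere, where $h'=H(\cdot,1)$. Note that $h'$ takes only the values $0$ and $1$ on $\Lambda$.

\textit{Step 3: Small well-pointed spaces.} By (i), the boxes that meet $M$ lie in $h^{-1}([1/8,7/8])$, so their images under $\xi$ form a null family (Lemma \ref{coordinates}). Since $X$ is sequentially $0$-connected, we can join these images to $e$ by a null family of paths. If $B_j$ meets $M$, let $T_j$ be the union of $\xi(B_j)$ and the image of its path. Otherwise, let $T_j=\{e\}$. Then $\{T_j\}$ is a null family of Peano continua containing $e$.

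Each box meets only finitely many others. Hence we can divide the indices into successive finite blocks $S_1,S_2,\dots$, possibly empty, such that the sets $Q_i=\bigcup_{j\in S_i}B_j$ satisfy $Q_i\cap Q_l=\emptyset$ for $|i-l|\geq2$. Set
\[Z_i=\{e\}\cup\bigcup\{T_j\mid j\in S_l,\ l\geq i\}.\]
These sets are compact, metrizable, and path connected, and they form a decreasing null sequence. Form $A_i$ by attaching an arc to $Z_i$ at $e$, using the same arc for all $i$, and take the free end of the arc as the basepoint. Then $A_1\supseteq A_2\supseteq\cdots$, and Theorem \ref{classical} applies to each $A_i$. Set $A_0=A_1$ and $Q_0=\emptyset$. Let $c:A_1\to X$ be the based map that collapses the arc.

Define $g:W\to\Sigma A_1$ to be $\xi\wedge h'$ on $M$ and the basepoint elsewhere. This is continuous, because $h'\in\{0,1\}$ where $h\in\{1/4,3/4\}$. It sends $\Lambda$ to the basepoint and $Q_i$ into $\Sigma A_i$. It is finitely straight on each $Q_i\cap W_\partial$, and $\Sigma c\circ g=\xi\wedge h'$ on all of $W$.

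\textit{Step 4: Straightening.} For each even $i$, apply Lemma \ref{finite} with $Q=Q_i$ and $A=A_i$ to the stationary homotopy on $Q'=Q_i\cap W_\partial$. These sets $Q_i$ are pairwise disjoint. Next, for each odd $i$, apply the lemma with
\[Q=Q_{i-1}\cup Q_i\cup Q_{i+1},\qquad Q'=Q_{i-1}\cup Q_{i+1}\cup(Q_i\cap W_\partial),\qquad A=A_{i-1},\]
using the homotopies already chosen on $Q_{i\pm1}$ and the stationary one on $Q_i\cap W_\partial$. The sets $Q_i$ with $i$ odd are also pairwise disjoint, and $\{Q_i\}$ is a locally finite closed cover of $W$. We thus obtain a homotopy $G:W\times I\to\Sigma A_1$ of $g$ rel.\ $\Lambda\cup W_\partial$. It satisfies $G(Q_i\times I)\subseteq\Sigma A_{i-1}$, and it ends at a map that is finitely straight on each $Q_i$.

For $i\geq2$, the composite $\Sigma c\circ G$ sends $Q_i\times I$ into $Z_{i-1}\wedge I$. It therefore vanishes at infinity, and it extends by $e_0$ to a homotopy of maps $I^k\times I\to\Sigma X$ that is stationary on the boundary. Consider the final map. Any point that it does not send to $e_0$ lies on a vertical segment joining the lids of some $B_j$, and the map is a straight loop on that segment. Hence it is straight on every $\{t\}\times I$.
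\end{proof}

\subsection{James's theorem at an arbitrary basepoint}

\begin{theorem}\label{main}
For a path-connected Hausdorff space $X$ and $e\in X$, the following are equivalent:
\begin{enumerate}
\item $X$ is sequentially $0$-connected at $e$;
\item $\lambda_{\#}:\pi_k(J(X))\to\pi_{k+1}(\Sigma X)$ is bijective for all $k\geq0$;
\item $\Sigma X$ is simply connected.
\end{enumerate}
If $X$ has a weight $w$, for instance if $X$ is metrizable, then these conditions hold if and only if $\lambda_w:J(X)\to\Omega\Sigma X$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) By Lemma \ref{straightening} and Lemma \ref{shortening} with $m=1$, every map $(I^k,\partial I^k)\to(\Omega\Sigma X,D_n(X))$ is homotopic, as a map of pairs, to a map into $D_k(X)$.

Take $n=0$, noting that $D_0(X)$ is a single point. We see that $\Omega\Sigma X$ is path connected, which settles the case $k=0$. We also see that every element of $\pi_k(\Omega\Sigma X)$ is represented by a map $f$ into $D_k(X)$. Let $(L,p,a,b,y)$ be its letter system. Then $Y=y(L^+)$ is compact metrizable, and $f$ maps into $D_k(Y)$. Lemma \ref{reading}, applied to $Y$, gives $[f]=\lambda_{\#}([\word\circ f])$. Thus $\lambda_{\#}$ is surjective.

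Now represent an element of $\ker\lambda_{\#}$ by $g:\partial I^{k+1}\to J_n(Y)$, where $Y\subseteq X$ is compact metrizable with weight $w$. Extend $\lambda_w\circ g$ to a map $I^{k+1}\to\Omega\Sigma X$. Deform the extension into $D_{k+1}(X)$, keeping the boundary in $D_n(X)$. The deformation of the boundary, followed by the resulting map of the cube, is a null-homotopy of $\lambda_w\circ g$ in $D_{\max\{n,k+1\}}(X)$. Applying $\word$ shows that $g$ is null-homotopic in $J(X)$.

(2) $\Rightarrow$ (3) This is the case $k=0$, since $J(X)$ is path connected.

(3) $\Rightarrow$ (1) Brazas and Gillespie \cite{BGs} proved that (1) and (3) are equivalent for every based Hausdorff space.
\end{proof}

Combining Theorem \ref{main} with the case $n=1$ of Theorem \ref{filtration}(2) gives the suspension theorem in its classical range.

\begin{corollary}\label{freudenthal}
Let $m\geq1$, and let $X$ be Hausdorff and sequentially $(m-1)$-connected at $e$. Then $E:\pi_k(X)\to\pi_{k+1}(\Sigma X)$ is bijective for $k\leq2m-2$ and surjective for $k=2m-1$.
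\end{corollary}

To treat spaces that are not sequentially $0$-connected, we confine null-homotopies in $\Sigma X$ to suitable subspaces. For loops, compare \cite[Theorem 1.1]{BGs}.

\begin{lemma}\label{confine}
Let $e\in Y_0\subseteq X$ be compact, and let $g:\partial I^d\to\Sigma Y_0$ be null-homotopic in $\Sigma X$. Then there is a null family of Peano continua $T_j\subseteq X$ such that $g$ is null-homotopic in $\Sigma Y$, where $Y=Y_0\cup\bigcup_jT_j$.
\end{lemma}

\begin{proof}
Let $(W,\xi,h)$ be the coordinates of an extension $f:I^d\to\Sigma X$. Cover $h^{-1}([1/4,3/4])$ by a family of boxes $B_j\subseteq h^{-1}([1/8,7/8])$ that is locally finite in $W$. The sets $T_j=\xi(B_j)$ form a null family by Lemma \ref{coordinates}, so $Y$ is compact. The squeeze deforms $f$ into $\Sigma Y$ and keeps its boundary values in $\Sigma Y_0$.
\end{proof}

\begin{theorem}\label{general}
For every path-connected Hausdorff space $X$ and every $k\geq1$, the homomorphism $\lambda_{\#}:\pi_k(J(X))\to\pi_{k+1}(\Sigma X)$ is injective. Moreover,
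\[\pi_k(J(X))\cong\varinjlim_P\pi_{k+1}(\Sigma P),\]
where $P$ ranges over the Peano continua $e\in P\subseteq X$, and the image of $\lambda_{\#}$ consists of the classes that have a representative in some $\Sigma P$.
\end{theorem}

\begin{proof}
The isomorphism and the description of the image follow from Lemma \ref{support} and Theorem \ref{main}, applied to each $P$. For injectivity, we must show that if $g:S^{k+1}\to\Sigma P$ is null-homotopic in $\Sigma X$, then it is null-homotopic in $\Sigma P'$ for some Peano continuum $P\subseteq P'\subseteq X$. By Lemma \ref{confine}, $g$ is null-homotopic in $\Sigma Y$, where $Y$ is the union of $P$ and a null family of Peano continua. By Lemma \ref{peano}, the component $P'$ of $e$ in $Y$ is a Peano continuum and a retract of $Y$. Composing the null-homotopy with the suspension of the retraction completes the proof.
\end{proof}

\section{The fundamental group of the James reduced product}\label{secpione}

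\subsection{The kernel of $\pi_1(X,e)\to\pi_1(J(X),e)$}

We recall some notation from \cite{BG}. Let $\bbh$ be the Hawaiian earring, with basepoint $b_0$ and loops $\ell_n$ around its circles. Based maps $\bbh\to X$ correspond to null sequences of loops at $e$. Let $\eta_{\#}:\pi_1(\bbh,b_0)\to\bbz^{\bbn}$ be the homomorphism that records the winding number around each circle.

For a null sequence of loops $\alpha_n$ at $e$, we write $\prod_{n=1}^\infty\alpha_n$ for the concatenation of order type $\omega$. The \textit{transfinite concatenation} $\prod_\tau\alpha_n$ runs through $\alpha_n$ on the $n$-th gap of the middle-third Cantor set, where the gaps are listed by decreasing length and then from left to right. Let $C_\tau$ be the normal subgroup of $\pi_1(X,e)$ generated by the elements
\[\Big[\prod_\tau\alpha_n\Big]\Big[\prod_\tau\alpha_{\phi(n)}\Big]^{-1}\]
for all such sequences and all bijections $\phi:\bbn\to\bbn$. This is the group $C_\tau(\{e\})$ of \cite[Remark 5.36]{BG}. By definition, $X$ is transfinitely $\pi_1$-commutative at $e$ when $C_\tau=1$.

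A \textit{pre-$\Delta$-monoid} is a monoid with a topology for which the pointwise product of any two paths is continuous. The space $J(X)$ is one \cite[Lemma 5.11]{BG}. By \cite[Theorem 4.10]{BG}, any map from $X$ to a pre-$\Delta$-monoid that sends $e$ to the identity kills $C_\tau$. The next lemma is the argument of \cite[Theorem 3.6]{BG}, read modulo $C_\tau$.

\begin{lemma}\label{winding}
For every based map $g:\bbh\to X$, we have $g_{\#}(\ker\eta_{\#})\subseteq C_\tau$.
\end{lemma}

\begin{proof}
A concatenation $\prod_{n=1}^\infty\delta_n$ is homotopic to the transfinite concatenation with $\delta_n$ in position $2^n-1$ and constant loops elsewhere. Hence permuting its factors does not change its class modulo $C_\tau$. By \cite[Lemma 3.3]{BG}, every element of $\ker\eta_{\#}$ is represented by a loop $\prod_{n=1}^\infty(\alpha_n\cdot\beta_n\cdot\alpha_n^-\cdot\beta_n^-)$, where $\{\alpha_n\}$ and $\{\beta_n\}$ are null. Exchanging $\beta_n$ with $\alpha_n^-$ for all $n$ produces a null-homotopic loop. Composing with $g$ gives the result.
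\end{proof}

\begin{theorem}\label{kernel}
For every path-connected Hausdorff space $X$, the inclusion $\sigma$ induces an isomorphism $\pi_1(X,e)/C_\tau\cong\pi_1(J(X),e)$.
\end{theorem}

\begin{proof}
We know that $\sigma_{\#}$ is onto and kills $C_\tau$. Let $\alpha$ be a nonconstant loop with $\sigma_{\#}([\alpha])=1$. Choose $F:I^2\to J(X)$ equal to $\alpha$ on the bottom edge and to $e$ on the other three edges. By Lemma \ref{support}, its letters lie in a Peano continuum $P\ni e$. Let $w$ be a weight on $P$, and let $(L,p,a,b,y)$ be the letter system of $\lambda_w\circ F$.

The space $L$ is a noncompact surface, oriented by $p$. The map $p$ identifies its boundary $p^{-1}(\partial I^2)$ with the open set $V=\alpha^{-1}(X\setminus\{e\})\subseteq(0,1)$, and $y=\alpha$ there. The boundary orientation is the increasing one. Fix a locally finite triangulation of $L$ and orient its edges, giving those in $V$ the increasing direction.

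Since $P$ is sequentially $0$-connected, there is a null family of paths $\beta_v$ from $e$ to $y(v)$, indexed by the vertices. Index the circles of $\bbh$ by the edges. For an edge $\varepsilon$ from $v$ to $v'$, set
\[g\circ\ell_\varepsilon=\beta_v\cdot y|_\varepsilon\cdot\beta_{v'}^-.\]
These loops form a null family, so they define a map $g:\bbh\to X$. We compare two loops in $\bbh$.

For each triangle $\Delta$, let $\gamma_\Delta$ be the product of the three loops $\ell_\varepsilon^{\pm}$ obtained by going around $\partial\Delta$ in the positive direction. Each edge lies in at most two triangles, so these loops form a null family. Let $\gamma$ be their concatenation in order type $\omega$. The loop $g\circ\gamma_\Delta$ contracts within the union of $y(\Delta)$ and the images of the three paths $\beta_v$, $v\in\Delta$. These sets form a null family, so the contractions may be performed simultaneously. Thus $g_{\#}([\gamma])=1$.

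Let $\zeta:I\to\bbh$ run through $\ell_\varepsilon$ on each edge $\varepsilon\subseteq V$ and equal $b_0$ outside $V$. We claim that $\alpha\simeq g\circ\zeta$. At time $u\in I$, map an edge $\varepsilon=[v,v']\subseteq V$ by the path
\[\beta_v|_{[1-u,1]}\cdot\alpha|_\varepsilon\cdot\big(\beta_{v'}|_{[1-u,1]}\big)^-,\]
giving each outer factor the fraction $u/3$ of the edge. These definitions agree at the vertices and give a map $V\times I\to X$ that vanishes at infinity. Its extension by $e$ is the required homotopy.

The two triangles at an interior edge induce opposite orientations on it. Hence both $\gamma$ and $\zeta$ have winding number $0$ around the circles of interior edges, and $1$ around those of boundary edges. By Lemma \ref{winding}, $[\alpha]=g_{\#}([\zeta][\gamma]^{-1})\in C_\tau$.
\end{proof}

Since $E=\lambda_{\#}\circ\sigma_{\#}$, Theorems \ref{main}, \ref{general}, and \ref{kernel} give the following, whose first part is a converse to \cite[Theorem 4.10]{BG}.

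\begin{corollary}\label{threegroups}
Let $X$ be path connected and Hausdorff.
\begin{enumerate}
\item An element of $\pi_1(X,e)$ is killed by every based map from $X$ to a pre-$\Delta$-monoid if and only if it lies in $C_\tau$.
\item The kernel of $E:\pi_1(X,e)\to\pi_2(\Sigma X)$ is $C_\tau$. In particular, $X$ is transfinitely $\pi_1$-commutative at $e$ if and only if $E$ is injective.
\item If $X$ is sequentially $0$-connected at $e$, then there are natural isomorphisms
\[\pi_1(X,e)/C_\tau\cong\pi_1(J(X),e)\cong\pi_2(\Sigma X).\]
\end{enumerate}
\end{corollary}

\subsection{Some examples}

\begin{example}[Earrings, the archipelago, and the twin cone]
For $n\geq1$, the $n$-dimensional Hawaiian earring $\bbh_n$ is a Peano continuum with $\Sigma\bbh_n\cong\bbh_{n+1}$. By Theorem \ref{main}, $J(\bbh_n)$ is weakly equivalent to $\Omega\bbh_{n+1}$. This explains why the group $\pi_1(J(\bbh))\cong\bbz^{\bbn}$ of \cite[Theorem 5.32]{BG} agrees with the group $\pi_2(\bbh_2)$ computed in \cite{EK}.

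The Griffiths twin cone $\mathbb{G}$ is also a Peano continuum. The harmonic archipelago $\mathbb{HA}$, obtained by attaching a $2$-cell to $\bbh$ along each $\ell_n\cdot\ell_{n+1}^-$, is sequentially $0$-connected at $b_0$, since a convergent sequence meets only finitely many of the open cells. The computations in \cite[Examples 5.40 and 5.41]{BG} now give
\[\pi_2(\Sigma\mathbb{HA})\cong\bbz^{\bbn}/\textstyle\bigoplus_{\bbn}\bbz\qquad\text{and}\qquad\pi_2(\Sigma\mathbb{G})=0.\]
\end{example}

The cone on a convergent sequence is a known example of a contractible space whose reduced suspension is not simply connected \cite{Goo,BGs}. Its higher-dimensional analogues show that $\lambda_{\#}$ can fail to be surjective in any given degree.

\begin{example}[A contractible counterexample]\label{cone}
Fix $k\geq1$. Let $S_1,S_2,\dots$ be pairwise disjoint round $k$-spheres in $\bbr^{k+1}\setminus\{0\}$ that converge to $0$, and set $F=\{0\}\cup\bigcup_jS_j$. Let $X=(F\times I)/(F\times\{1\})$, with basepoint $e=(0,0)$, and identify $F$ with $F\times\{0\}$. Then $X$ is a contractible compact metric space. We show that all homotopy groups of $J(X)$ vanish, while $\pi_{k+1}(\Sigma X)\neq0$.

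A Peano continuum $T\subseteq X$ meets only finitely many of the sets $S_j\times[0,1/2]$. Otherwise, points of $T$ in these sets would accumulate at some $(0,t)$ with $t\leq1/2$. Then $T$ would not be locally connected there, since $\{0\}\times[0,1)$ is a component of $F\times[0,1)$. Thus $T$ lies in one of the spaces $X_n=X\setminus\bigcup_{j>n}S_j\times[0,1/2)$. Each $X_n$ is contractible, and it is well-pointed because $e$ is the end of a free arc. Hence $X_n$ contracts rel.\ $e$, and $\Sigma X_n$ is contractible. By Theorem \ref{general}, the homotopy groups of $J(X)$ vanish.

Let $g_j:S^{k+1}\to\Sigma F$ be the map $(z,s)\mapsto z\wedge s$ on the unreduced suspension of $S_j$, based at a pole. These maps form a null sequence; let $g:S^{k+1}\to\Sigma F$ be their infinite concatenation. Suppose $g$ is null-homotopic in $\Sigma X$. By Lemma \ref{confine}, it is null-homotopic in $\Sigma Y$, where $Y=F\cup\bigcup_iT_i$ for a null family of Peano continua $T_i$. All but finitely many $T_i$ lie in $F\times[0,1/2)$. By the previous paragraph, $Y$ therefore misses $S_j\times\{1/2\}$ for some $j$.

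The set $Y\cap(S_j\times[0,1/2))$ is then open and closed in $Y$. Define a based map $R:Y\to S_j$ by projecting this set to $S_j$ and sending the rest of $Y$ to a chosen basepoint of $S_j$. The map $\Sigma R\circ g_l$ is constant for $l\neq j$. For $l=j$, it is the quotient map from the unreduced to the reduced suspension of a sphere. Hence $\Sigma R\circ g$ has degree $\pm1$, a contradiction.
\end{example}

Corollary \ref{threegroups}, Theorem \ref{kernel}, and the case $k=1$ of Example \ref{cone} together answer \cite[Problem 5.43]{BG}. The example also shows that ordinary connectivity cannot replace sequential connectivity in Corollary \ref{freudenthal}.

For $m=1$, we have identified the kernel of the suspension homomorphism at the edge of the Freudenthal range. We leave open the corresponding question for larger $m$, where the natural candidates are the infinite sums of Whitehead products studied in \cite{BraW}.

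\begin{problem}
Let $m\geq2$, and let $X$ be Hausdorff and sequentially $(m-1)$-connected at $e$. Is every element of the kernel of $E:\pi_{2m-1}(X)\to\pi_{2m}(\Sigma X)$ represented by a sum $\sum_{j=1}^\infty[\alpha_j,\beta_j]$, where $\{\alpha_j\}$ and $\{\beta_j\}$ are null sequences of based maps $S^m\to X$?
\end{problem}

\end{document}
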